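\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\LL}{\mathbb L}
\newcommand{\YY}{\mathbb Y}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A phase-field system for thrombus and blood flow]{A phase-field system for thrombus and blood flow with singular potential: well-posedness for arbitrary viscosities in dimensions two and three}
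\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes--Cahn--Hilliard--Oldroyd model of a thrombus in a blood flow, with a potential of Flory--Huggins type. Local well-posedness was known in dimension two, for regular data and nearly equal viscosities. We prove it in dimensions $d=2,3$ for arbitrary positive viscosities, any initial phase field of finite energy, a deformation gradient in $W^{1,p}$ with $p>d$, and a velocity in $W^{s,p}$ with arbitrarily small $s>0$. The condition on the velocity is sharp up to the endpoint. We also prove that solutions starting near a local energy minimizer are global and converge to an equilibrium. The main tool is a maximal regularity theorem for the no-slip Stokes system with a viscosity which is only measurable in time.
\end{abstract}
\maketitle

\section{Introduction}

A clot growing on the wall of a vessel is deformed by the blood stream, and its fragments may occlude smaller vessels. In \cite{ZYLHK} clot and blood are described as the two phases of one incompressible viscoelastic mixture. The state of the mixture is given by the velocity $u$, the deformation gradient $F$ and a phase field $\phi$, which equals $1$ in the blood and $-1$ in the thrombus. The energy has a kinetic, a cohesive and an elastic part:
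\[
\EE=\int_\Omega\Big(\frac12|u|^2+\frac12|\nabla\phi|^2+\Psi(\phi)+\frac{\lambda(\phi)}2|F|^2\Big)dx .
\]
Here $\lambda$ is the elastic modulus. The relevant $\Psi$ is the Flory--Huggins potential
\begin{equation}\label{FH}
\Psi(r)=\frac{\theta_1}2\big((1+r)\ln(1+r)+(1-r)\ln(1-r)\big)-\frac{\theta_0}2r^2,\qquad 0<\theta_1<\theta_0,
\end{equation}
whose singularities confine $\phi$ to $[-1,1]$. The equations of motion in $\Omega\times(0,T)$ are
\begin{equation}\label{sys}
\begin{cases}
\pt u+u\cdot\nabla u+\nabla\pi-\dv(\nu(\phi)Du)+b(\phi)u=\dv\big(\lambda(\phi)FF^T-\nabla\phi\otimes\nabla\phi\big),\\
\dv u=0,\\
\pt F+u\cdot\nabla F=\nabla u\,F,\\
\pt\phi+u\cdot\nabla\phi=\Delta\mu,\\
\mu=-\Delta\phi+\Psi'(\phi)+\frac12\lambda'(\phi)|F|^2,
\end{cases}
\end{equation}
together with
\begin{equation}\label{ibc}
u=0,\quad\partial_n\phi=\partial_n\mu=0\ \text{ on }\partial\Omega\times(0,T),\qquad (u,\phi,F)(0)=(u_0,\phi_0,F_0).
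\end{equation}
Here $Du$ is the symmetric gradient and $\nu$ is the viscosity. The friction coefficient is $b(r)=\nu(r)(1-r)/(2k(r))$, where $k$ is the permeability.

Kim, Tawri and Temam \cite{KTT} proved local well-posedness for $d=2,3$ with a polynomial potential and data $(u_0,\phi_0,F_0)\in H^2\times H^3\times H^2$. With such a potential $\phi$ may leave the physical range. The singular case was treated by Grasselli and Poiatti \cite{GP} for $d=2$, with $F=\nabla^\perp\psi$. Their Theorem 3.1 requires the viscosities $\nu_1,\nu_2$ of the pure phases to satisfy
\begin{equation}\label{small}
|\nu_1-\nu_2|\le c_\Omega(\nu_1+\nu_2)
\end{equation}
for a small constant $c_\Omega$. It also requires $\lambda$ to be positive and convex, $u_0\in H^r$ with $r>3/2$, $\psi_0\in W^{2,p}$ with $p>3$, and an initial chemical potential in $H^1$. The three-dimensional problem is left open there. We know of no later well-posedness result for \eqref{sys} with a singular potential.

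For $F=0$ and $b=0$ the system is model H, see \cite{Abels,GMT}. The three-dimensional strong solutions in those papers also have an initial chemical potential in $H^1$. Stability of energy minimizers for models of this type, without elasticity, is studied in \cite{Abels,HW,GLW}. For constant $\phi$ and $b=0$ one obtains the undamped Oldroyd system. It is globally solvable near equilibrium \cite{LLZ,LZ,WXYY}, while the large data problem is open even for $d=2$ (see \cite{WXYY}).

We prove three results.
\begin{itemize}
\item The problem is locally well posed for $d=2,3$, without \eqref{small}, without sign or convexity conditions on $\lambda$, and for every $\phi_0$ of finite energy other than a pure phase. The choice $u_0\in H^r$, $F_0\in W^{1,p}$ is allowed for all $r>d/2-1$ and $p>d$ (Theorem \ref{main}).
\item The regularity of $u_0$ needed to propagate $F\in W^{1,p}$ is determined up to the endpoint (Theorem \ref{sharp}).
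\item Near any local minimizer of the energy the solution is global and converges. The minimizer may contain a diffuse interface (Theorem \ref{global}).
\end{itemize}
We do not prove global existence for large data.

The main difficulty is the viscosity. If $\phi_0$ only has finite energy, $\nu(\phi)$ need not be continuous at $t=0$, so it cannot be frozen there. However, the Cahn--Hilliard equation gives $\|\nabla\phi(t)\|_{L^\infty}\le Ct^{-1/3}$. Hence $\nu(\phi)$ is almost constant in space at the parabolic scale $t^{1/2}$. Theorem \ref{stokes} shows that this suffices for maximal regularity, with no continuity in time. Its proof builds on the observation, used in \cite{Abels,GMT}, that the pressure generated by the viscous term is of lower order; we need a scale-invariant form of it. Coefficients measurable in time were treated under Lions boundary conditions in \cite{DKP}.

Section \ref{s2} fixes notation and assumptions, and Section \ref{s3} states the results. Section \ref{s4} collects the tools. The three theorems are proved in Sections \ref{s5}--\ref{s7}, and the auxiliary results in Section \ref{s8}.

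\section{Notation and basic assumptions}\label{s2}

\subsection{Notation and function spaces}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain. The norms of $L^2$, $L^q$ and $W^{k,q}$ are denoted by $\|\cdot\|$, $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$. We write $(\cdot,\cdot)$ for the $L^2$ pairing and $\overline f$ for the mean of $f$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv G)_i=\sum_j\partial_jG_{ij}$.

Set $V=H^1(\Omega)$, and let $V_0'$ consist of the elements of $V'$ with zero mean. It carries the Hilbert norm $\|f\|_*=\|\nabla\mathcal Nf\|$, where $\mathcal N$ is the inverse of the Neumann operator $-\Delta$. If $f\in V$ has zero mean, then $\|f\|^2\le\|f\|_*\|\nabla f\|$. For $|m|<1$ put
\[
\ZZ_m=\{\phi\in V:\ |\phi|\le1,\ \overline\phi=m\}.
\]
Let $P$ be the Helmholtz projection onto $L^q_\sigma$, and let $A=-P\Delta$ be the no-slip Stokes operator. Its scale of spaces in $L^2_\sigma$ is $V^r_\sigma=D(A^{r/2})$.

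We fix exponents
\begin{equation}\label{ps}
d<p<\infty,\qquad p\le6\ \text{ if }d=3,\qquad 0<s<\frac1{2p},
\end{equation}
and we set
\[
\bar p=\max\{p,6\},\qquad a=1-\frac1p-\frac s2,\qquad \kappa=\min\Big\{\frac1{24},\frac12\Big(1-\frac dp\Big)\Big\}.
\]
Note that $V\hookrightarrow L^{\bar p}\cap L^{2p/(p-2)}$. Let $W^{s,p}_\sigma=W^{s,p}\cap L^p_\sigma$, and let $\LL_T$ be the space with norm $\|f\|_{\LL_T}=\|t^af\|_{L^p(\Omega\times(0,T))}$. The velocity space $\UU_T$ consists of the fields $u$ with $u(t)\in W^{2,p}\cap W^{1,p}_0\cap L^p_\sigma$ for almost all $t$ and
\[
\|u\|_{\UU_T}=\|u(0)\|_{s,p}+\|\pt u\|_{\LL_T}+\|D^2u\|_{\LL_T}<\infty .
\]

\subsection{Main assumptions}
The following hypotheses are always in force.
\begin{itemize}
\item[(H1)] $\Psi=\Psi_0+\Psi_1$ with $\Psi_1\in C^2([-1,1])$. The function $\Psi_0\in C([-1,1])\cap C^2((-1,1))$ is convex, $\Psi_0(0)=\Psi_0'(0)=0$, and $\Psi_0'(r)\to\pm\infty$ as $r\to\pm1$.
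\item[(H2)] $\nu,\lambda\in C^2([-1,1])$ and $0<\nu_*\le\nu\le\nu^*$. The function $b$ is Lipschitz and nonnegative on $[-1,1]$.
\item[(H3)] $u_0\in W^{s,p}_\sigma$, $F_0\in W^{1,p}$, and $\phi_0\in\ZZ_m$ for some $|m|<1$.
\end{itemize}
For the separation property we also use the condition
\begin{equation}\label{growth}
|\Psi_0'(r)|\ge c\,|\ln(1-|r|)|\quad\text{for $|r|$ close to $1$},
\end{equation}
with $c>0$. It holds for \eqref{FH}, and it follows by integration from the condition $\Psi_0''\le Ce^{C|\Psi_0'|}$ of \cite{GP}. We call $\phi_0\in\ZZ_m$ \emph{regular} if $\phi_0\in H^2$, $\partial_n\phi_0=0$ and $-\Delta\phi_0+\Psi_0'(\phi_0)\in V$.

A \emph{strong solution} on $[0,T]$ is a triple $(u,\phi,F)$ such that $|\phi|<1$ almost everywhere,
\begin{gather}
u\in\UU_T,\qquad F\in C([0,T];W^{1,p})\cap H^1(0,T;L^p),\notag\\
\phi\in C([0,T];V)\cap H^1(0,T;V')\cap L^2(0,T;H^2),\qquad\mu\in L^2(0,T;V),\label{class}
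\end{gather}
and \eqref{sys}--\eqref{ibc} hold for a suitable pressure. Equation \eqref{sys}$_4$ and the condition $\partial_n\mu=0$ are understood weakly. By the next theorem they also hold almost everywhere.

\section{Main results}\label{s3}

\begin{theorem}[Local well-posedness]\label{main}
Let $d\in\{2,3\}$, assume \eqref{ps} and (H1)--(H3), and let
\begin{equation}\label{R}
\|u_0\|_{s,p}+\|F_0\|_{1,p}+\|\phi_0\|_V+(1-|\overline{\phi_0}|)^{-1}\le R .
\end{equation}
There are $T_0\in(0,1]$ and $K>0$, depending on the data only through $R$, with the following properties.
\begin{itemize}
\item[(i)] Problem \eqref{sys}--\eqref{ibc} has a unique strong solution on $[0,T_0]$. For almost all $t$,
\begin{equation}\label{bound}
\|u\|_{\UU_{T_0}}+\|F(t)\|_{1,p}+\|\phi(t)\|_V+t^{1/2}\big(\|\phi(t)\|_{2,\bar p}+\|\mu(t)\|_V+\|\pt\phi(t)\|_*\big)\le K .
\end{equation}
Moreover, $\phi\in H^1(\tau,T_0;V)$ and $\mu\in L^2(\tau,T_0;H^3)$ for all $\tau>0$. If $\phi_0$ is regular, one can take $\tau=0$ and drop the factor $t^{1/2}$, with $K$ depending also on $\phi_0$.
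\item[(ii)] Let $\delta$ denote the difference of two solutions whose data satisfy \eqref{R}, and set $\Theta=\|\delta u_0\|+\|\delta F_0\|+\|\delta\phi_0\|_{V'}$. Then
\[
\sup_{[0,T_0]}\big(\|\delta u\|^2+\|\delta F\|^2+\|\delta\phi\|_{V'}^2\big)+\int_0^{T_0}\big(\|\nabla\delta u\|^2+\|\delta\phi\|_V^2\big)dt\le K\Theta^s .
\]
\item[(iii)] The solution extends uniquely to a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{s,p}+\|F(t)\|_{1,p}$ is unbounded as $t\uparrow T^*$.
\item[(iv)] If $d=2$ and \eqref{growth} holds, then $\max_{\overline\Omega\times[\tau,T]}|\phi|<1$ whenever $0<\tau<T<T^*$. If $\phi_0$ is regular, one can take $\tau=0$.
\end{itemize}
\end{theorem}

\begin{remark}
If $r>d/2-d/p$, then $H^r\cap L^2_\sigma\subset W^{s,p}_\sigma$ for small $s$. Taking $p$ close to $d$, we see that the theorem covers $u_0\in H^r\cap L^2_\sigma$ and $F_0\in W^{1,q}$ for all $r>d/2-1$ and $q>d$. For $d=3$ we do not claim instantaneous separation. If $\phi_0$ is regular and $\|\phi_0\|_\infty<1$, separation persists for a short time, because $\phi$ is then continuous on $\overline\Omega\times[0,T_0]$.
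\end{remark}

\begin{remark}\label{rpsi}
Let $d=2$ and let $F_0$ have columns $\nabla^\perp\psi_{0,1},\nabla^\perp\psi_{0,2}$, where $\psi_0\in W^{2,p}$. If $\psi$ solves $\pt\psi+u\cdot\nabla\psi=0$ with $\psi(0)=\psi_0$, then $\nabla^\perp\psi$ solves \eqref{sys}$_3$, so that $F=\nabla^\perp\psi$. Since $FF^T=|\nabla\psi|^2I-\nabla\psi^T\nabla\psi$, system \eqref{sys} becomes the one of \cite{GP} after a change of pressure.
\end{remark}

For smoother data we recover the regularity class of \cite{GP}. Together with Theorem \ref{main}, the next statement shows that \cite[Theorem 3.1]{GP} holds without \eqref{small}.

\begin{corollary}\label{cor}
Let $d=2$, $0<\eps<1/2$ and $p=4/(1+2\eps)$. If $u_0\in V_\sigma^{3/2-\eps}$, $F_0\in W^{1,p}$ and $\phi_0$ is regular, then for every $T<T^*$
\[
u\in L^\infty(0,T;V^1_\sigma)\cap L^2(0,T;W^{2,p})\cap H^1(0,T;V_\sigma^{1/2-\eps})\cap W^{1,\infty}(0,T;V_\sigma^{-1/2-\eps}),
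\]
and $F\in W^{1,\infty}(0,T;L^2)$.
\end{corollary}

The threshold $r=d/2-d/p$ cannot be lowered.

\begin{theorem}[Norm inflation]\label{sharp}
Assume \eqref{ps}, (H1) and (H2). Let $0\le r<d/2-d/p$ and $|m|<1$. There are solenoidal fields $u_0^n\in C_c^\infty(\Omega)$ with $u_0^n\to0$ in $H^r$, and times $t_n\to0$, such that the maximal solutions with data $(u^n_0,m,I)$ satisfy
\[
\sup_{t<\min\{t_n,T_n^*\}}\|F^n(t)\|_{1,p}\to\infty .
\]
\end{theorem}

In particular, for $r=d/2-1$ inflation occurs for every $p$ in \eqref{ps}. The case $r=d/2-d/p$ is left open. See \cite{CNY} for ill-posedness in the related non-resistive MHD system.

We finally consider the long-time behavior. We say that $F_0$ is \emph{compatible} if $F_0=(\nabla Y_0)^{-1}$, where $Y_0\in W^{2,p}$ is a diffeomorphism of $\overline\Omega$ with $\det\nabla Y_0=1$ and $Y_0(x)=x$ on $\partial\Omega$. This means that $F_0$ comes from an actual incompressible deformation; an example is $F_0=I$. The energy of the state $(0,\phi,I)$ is
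\[
\GG(\phi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+\Psi(\phi)+\frac d2\lambda(\phi)\Big)dx .
\]

\begin{theorem}[Global solutions near minimizers]\label{global}
Assume \eqref{ps} and (H1)--(H3). Let $\lambda>0$ on $[-1,1]$, and let $\Psi$ and $\lambda$ be analytic in $(-1,1)$. Let $\phi_*$ be a local minimizer of $\GG$ in $\ZZ_m$, for the topology of $V$. For each $\eps>0$ there is $\eta>0$ with the following property. If $F_0$ is compatible, $\phi_0\in\ZZ_m$ and
\[
\|u_0\|_{s,p}+\|F_0-I\|_{1,p}+\|\phi_0-\phi_*\|_V\le\eta,
\]
then $T^*=\infty$ and $\|u(t)\|_{s,p}+\|F(t)-I\|_{1,p}+\|\phi(t)-\phi_*\|_V\le\eps$ for all $t\ge0$. Moreover,
\[
(u,\phi,F)(t)\to(0,\phi_\infty,I)\quad\text{in }W^{s,p}\times C^1(\overline\Omega)\times W^{1,p}\quad\text{as }t\to\infty,
\]
where $\phi_\infty$ is a local minimizer with $\GG(\phi_\infty)=\GG(\phi_*)$ and $\|\phi_\infty\|_\infty<1$.
\end{theorem}

\begin{remark}
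Minimizers exist by the direct method. They are not constant if $-\Psi''(m)-\frac d2\lambda''(m)$ exceeds the first positive Neumann eigenvalue of $\Omega$. No nondegeneracy of $\phi_*$ is assumed.
\end{remark}

\section{Technical tools}\label{s4}

From now on $C$ and $c$ denote positive constants. They may depend on $\Omega,p,s,\Psi,\nu,\lambda,b$ and on the bounds fixed in each statement, but not on $T$.

\subsection{Known facts}\label{known}

\textbf{The Stokes operator.} The space $W^{s,p}_\sigma$ is the real interpolation space $(L^p_\sigma,D(A))_{s/2,p}$, see \cite{Amann}. By maximal regularity \cite{GS} and its weighted version \cite{PS}, the problem $\pt u+Au=Pf$, $u(0)=u_0$, has a unique solution in $\UU_T$, and
\begin{equation}\label{MR}
\|u\|_{\UU_T}\le C(\|u_0\|_{s,p}+\|f\|_{\LL_T}).
\end{equation}
Let $T\le1$ and $v\in\UU_T$. The trace theorem \cite{PS,ALV} gives $v\in C([0,T];W^{s,p}_\sigma)$ and $\|v(t)\|_{s,p}+t^a\|v(t)\|_{2-2/p,p}\le C\|v\|_{\UU_T}$. By interpolation and H\"older's inequality,
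\begin{equation}\label{U1}
\|v(t)\|_{s,p}+t^{\frac{1-s}2}\|v(t)\|_{1,p}+t^{\frac d{2p}}\|v(t)\|_\infty+\int_0^T\big(\|\pt v\|_p+\|v\|_{2,p}\big)d\tau\le C\|v\|_{\UU_T}.
\end{equation}
In particular $v\in L^2(0,T;W^{1,p})$. For $\gamma<1-s/2$ we have $\|t^{a-\gamma}\|_{L^p(0,T)}=CT^{1-s/2-\gamma}$. Since $s<1/4$, it follows that
\begin{equation}\label{U2}
\|f\|_{\LL_T}\le CT^\kappa\sup_t t^{5/6}\|f(t)\|_p,\qquad \|v\cdot\nabla v\|_{\LL_T}\le CT^\kappa\|v\|_{\UU_T}^2 .
\end{equation}

\textbf{The Bogovski\u{\i} operator.} There is a linear operator $B$ such that $\dv Bg=g$ when $\overline g=0$. For $1<q<\infty$ it is bounded from $W_0^{1,q}$ to $W_0^{2,q}$, from $L^q$ to $W^{1,q}_0$, and from $(W^{1,q'})'$ to $L^q$, see \cite{GHH}. In particular $\|B\dv h\|_q\le C\|h\|_q$ for $h\in W^{1,q}_0$.

\textbf{The singular potential.} Let $J(\phi)=\int_\Omega(\frac12|\nabla\phi|^2+\Psi_0(\phi))dx$ on $\ZZ_m$, and $J=+\infty$ elsewhere on $m+V_0'$. This functional is convex and lower semicontinuous. By \cite[Section 4]{AW}, its subdifferential is $\partial J(\phi)=-\Delta(-\Delta\phi+\Psi_0'(\phi))$, where the outer Laplacian is the weak Neumann one. The domain of $\partial J$ is the set of regular elements of $\ZZ_m$.

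Let $f\in L^2(0,T;V_0')$ and $\phi_0\in\ZZ_m$. By \cite[Theorem 3.6]{Brezis}, the problem $\pt\phi+\partial J(\phi)=f$, $\phi(0)=\phi_0$, has a unique solution with $\pt\phi\in L^2(0,T;V_0')$. The function $J(\phi)$ is absolutely continuous, and
\begin{equation}\label{chain}
\ddt J(\phi)+\|\pt\phi\|_*^2=(f,\pt\phi)_* .
\end{equation}
If $\phi\in H^2$, $\partial_n\phi=0$ and $-\Delta\phi+\Psi_0'(\phi)=h$, then (see \cite{Abels} and \cite[Appendix A]{GMT})
\begin{equation}\label{ell}
\|\Psi_0'(\phi)\|_q\le\|h\|_q\ \ (2\le q\le\infty),\qquad \|\phi\|_{2,q}\le C_q(1+\|h\|_q)\ \ (2\le q<\infty).
\end{equation}
We also use the following inequality from \cite{MZ}, in which $C$ depends on a lower bound for $1-|m|$:
\begin{equation}\label{MZ}
|\Psi_0'(r)|\le C\big(1+\Psi_0'(r)(r-m)\big),\qquad |r|<1 .
\end{equation}

\textbf{The \L ojasiewicz--Simon inequality.} Let $\Psi,\lambda$ be analytic in $(-1,1)$, and let $\phi_*\in\ZZ_m$ be a critical point of $\GG$ with $\|\phi_*\|_\infty<1$. By \cite[Section 6]{AW}, there is $\theta\in(0,1/2]$ such that
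\begin{equation}\label{LS}
|\GG(\phi)-\GG(\phi_*)|^{1-\theta}\le C\|\chi-\overline\chi\|,\qquad \chi=-\Delta\phi+\Psi'(\phi)+\tfrac d2\lambda'(\phi),
\end{equation}
for all $\phi\in\ZZ_m\cap H^2$ which satisfy $\partial_n\phi=0$ and are close to $\phi_*$ in $V\cap L^\infty$.

\subsection{The three decoupled problems}\label{three}
The following statements are proved in Section \ref{s8}. In all of them $T\le1$.

\begin{lemma}[Transport]\label{transport}
Let $v\in\UU_T$, with flow $X_t$, and let $F_0\in W^{1,p}$. The problem $\pt F+v\cdot\nabla F=\nabla v\,F$, $F(0)=F_0$, has a unique solution in $C([0,T];W^{1,p})$, namely $F(t)=(\nabla X_t\,F_0)\circ X_t^{-1}$. It satisfies
\[
\|F(t)\|_{1,p}\le\|F_0\|_{1,p}\exp\Big(C\int_0^t\|v\|_{2,p}\,d\tau\Big),\qquad\|\pt F\|_p\le C\|v\|_{1,p}\|F\|_{1,p}.
\]
\end{lemma}

\begin{theorem}[Stokes system]\label{stokes}
Let $\tilde\nu$ be measurable on $\Omega\times(0,T)$, with $\nu_*\le\tilde\nu\le\nu^*$ and $\|\nabla\tilde\nu(t)\|_\infty\le Lt^{-1/3}$. There are $T_S(L)>0$ and a constant $C_S$, independent of $L$, with the following property. If $T\le T_S(L)$, $f\in\LL_T$ and $u_0\in W^{s,p}_\sigma$, then the problem
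\[
\pt u-\dv(\tilde\nu Du)+\nabla\pi=f,\qquad u(0)=u_0,
\]
has a unique solution $u\in\UU_T$, and $\|u\|_{\UU_T}\le C_S(\|u_0\|_{s,p}+\|Pf\|_{\LL_T})$.
\end{theorem}

Set $\cR(\phi,g)=\Psi_1'(\phi)+\lambda'(\phi)g$, and consider the problem
\begin{equation}\label{CH}
\pt\phi+v\cdot\nabla\phi=\Delta\mu,\quad\mu=-\Delta\phi+\Psi_0'(\phi)+\cR(\phi,g),\quad\partial_n\phi=\partial_n\mu=0,\quad\phi(0)=\phi_0 .
\end{equation}
For $g=0$ the next result goes back to \cite{Abels}. See \cite{GP} for a two-dimensional version with $g\ne0$.

\begin{theorem}[Cahn--Hilliard equation]\label{ch}
Let
\[
v\in W^{1,1}(0,T;L^2_\sigma)\cap L^\infty(0,T;L^p),\qquad g\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2),\qquad\phi_0\in\ZZ_m .
\]
Suppose that these norms, $\|\phi_0\|_V$ and $(1-|m|)^{-1}$ are at most $M$. Then \eqref{CH} has a unique solution in the class \eqref{class}. It satisfies $\|\phi\|_{L^\infty(0,T;V)}+\|\mu\|_{L^2(0,T;V)}\le C$ and, for almost all $t$,
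\begin{equation}\label{smooth}
\|\phi(t)\|_{2,\bar p}^2+\|\mu(t)\|_V^2+\|\pt\phi(t)\|_*^2+\int_t^T\|\nabla\pt\phi\|^2d\tau\le\frac Ct .
\end{equation}
If $\phi_0$ is regular, $C/t$ can be replaced by a constant which depends also on $\phi_0$.

For two such solutions let $\delta m=\overline{\delta\phi}$ and $\varphi=\delta\phi-\delta m$. Then, for $0\le\tau\le t\le T$,
\begin{equation}\label{chdiff}
\|\varphi(t)\|_*^2+\int_\tau^t\|\nabla\varphi\|^2\le C\Big(\|\varphi(\tau)\|_*^2+|\delta m|+\Big(\int_\tau^t\|\delta v\|\Big)^2+\int_\tau^t\|\delta g\|^2\Big).
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{s5}

We construct a map which preserves a ball of $\UU_T$ and is a contraction in the energy norm.

\subsection{The fixed point map}
Enlarge $C_S$, if necessary, so that it dominates the constant in \eqref{MR}. Put $M=C_S(R+1)$ and
\[
\mathbb B=\{v\in\UU_T:\ v(0)=u_0,\ \|v\|_{\UU_T}\le M\}.
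\]
This set contains $e^{-tA}u_0$. In this section $C$ may depend on $M$ and $R$.

Let $v\in\mathbb B$, and let $F$ be given by Lemma \ref{transport}. By \eqref{U1}, $F$ is bounded by $C$ in $L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^p)$. Hence Theorem \ref{ch} applies with $g=\frac12|F|^2$ and yields $\phi$. Since $|\phi|\le1$, the Gagliardo--Nirenberg inequality and \eqref{smooth} give
\begin{equation}\label{lip}
\|\nabla\phi(t)\|_\infty\le C\|\phi(t)\|_{2,6}^{6/(12-d)}\le Ct^{-1/3}.
\end{equation}
Define
\[
f=-v\cdot\nabla v-b(\phi)v+\dv\big(\lambda(\phi)FF^T-\nabla\phi\otimes\nabla\phi\big).
\]
Then $\|f+v\cdot\nabla v\|_p\le C(1+\|\nabla\phi\|_\infty\|\phi\|_{2,p})\le Ct^{-5/6}$, so $\|f\|_{\LL_T}\le CT^\kappa$ by \eqref{U2}. For small $T$, Theorem \ref{stokes} with $\tilde\nu=\nu(\phi)$ gives a solution $u=:S(v)$ with
\[
\|u\|_{\UU_T}\le C_S(R+CT^\kappa)\le M .
\]
Thus $S$ maps $\mathbb B$ into itself. Its fixed points are strong solutions.

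\subsection{Continuous dependence estimate and uniqueness}
Let $\|v\|_\YY^2=\sup_{[0,T]}\|v\|^2+\int_0^T\|\nabla v\|^2dt$. Take two sets of data satisfying \eqref{R}, and let $v_1,v_2$ lie in the corresponding balls. Denote by $F_i,\phi_i,u_i$ the functions constructed above. Note that $\Theta\le C$.

The difference $\delta F$ solves
\[
\pt\delta F+v_1\cdot\nabla\delta F=\nabla v_1\,\delta F+\nabla\delta v\,F_2-\delta v\cdot\nabla F_2 .
\]
Since $\|\delta v\cdot\nabla F_2\|\le\|\delta v\|_{2p/(p-2)}\|\nabla F_2\|_p\le C\|\nabla\delta v\|$, Gronwall's lemma and \eqref{U1} give
\begin{equation}\label{dF}
\|\delta F(t)\|^2\le C(\Theta^2+t\|\delta v\|_\YY^2).
\end{equation}
Put $I(t)=\int_0^t\|\delta\phi\|_V^2d\tau$. By \eqref{chdiff} and \eqref{dF},
\begin{equation}\label{dphi}
\|\delta\phi(t)\|_{V'}^2+I(t)\le C(\Theta+t\|\delta v\|_\YY^2).
\end{equation}
Also $I(t)\le Ct$, and therefore $I(t)\le C\min\{t,\Theta\}+Ct\|\delta v\|_\YY^2$. An integration by parts yields
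\begin{equation}\label{weight}
\int_0^Tt^{s-1}\|\delta\phi\|_V^2dt=T^{s-1}I(T)+(1-s)\int_0^Tt^{s-2}I(t)\,dt\le C(\Theta^s+T^s\|\delta v\|_\YY^2).
\end{equation}

The difference of the velocities satisfies
\[
\pt\delta u-\dv(\nu(\phi_1)D\delta u)+\nabla\delta\pi=\dv G-\delta(b(\phi)v),
\]
where
\[
G=(\nu(\phi_1)-\nu(\phi_2))Du_2+\delta\big(\lambda(\phi)FF^T-\nabla\phi\otimes\nabla\phi-v\otimes v\big).
\]
By \eqref{U1} and \eqref{lip}, each of $\|\nabla u_2\|_p$, $\|v_i\|_\infty$ and $\|\nabla\phi_i\|_\infty$ is at most $Ct^{(s-1)/2}$. Hence
\[
\|G\|^2+\|\delta(b(\phi)v)\|^2\le Ct^{s-1}\big(\|\delta\phi\|_V^2+\|\delta v\|^2+\|\delta F\|^2\big).
\]
Testing with $\delta u$ and using Korn's inequality, \eqref{dF} and \eqref{weight}, we obtain
\begin{equation}\label{contr}
\|\delta u\|_\YY^2\le C\Theta^s+CT^s\|\delta v\|_\YY^2 .
\end{equation}

Choose $T=T_0$ so small that also $CT_0^s\le1/4$. By weak compactness, $\mathbb B$ is complete for $\|\cdot\|_\YY$. By \eqref{contr} with $\Theta=0$, the map $S$ is a contraction, so it has a fixed point. The bounds in (i) follow from the construction and Theorem \ref{ch}. The $H^3$ regularity of $\mu$ follows from $\Delta\mu=\pt\phi+u\cdot\nabla\phi$ and $\|u\cdot\nabla\phi\|_V\le C\|u\|_{1,p}\|\phi\|_{2,p}$. Assertion (ii) is obtained from \eqref{contr}, \eqref{dF} and \eqref{dphi} with $v_i=u_i$.

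Any two strong solutions with the same data are fixed points of $S$, for a larger $M$ and a smaller $T$. Hence they agree for a short time. The state of a strong solution at any time satisfies (H3), and a time translate of a strong solution is again one. So the argument can be restarted, which gives uniqueness on the whole interval and the maximal solution.

Suppose that $T^*<\infty$ and that $\|u\|_{s,p}+\|F\|_{1,p}$ stays bounded. Then $\|\phi\|_V$ stays bounded by \eqref{energyCH} below. The existence time $T_0$ is therefore uniform up to $T^*$, which contradicts maximality. This proves (iii).

\subsection{Separation}
We use the Sobolev inequality $\|h\|_q\le C\sqrt q\,\|h\|_V$, valid for $d=2$ and $q\ge2$ (cf.\ \cite{GMT,GalP}). By (i) and \eqref{ell}, for almost all $t\in[\tau,T]$ and all $q\ge2$,
\[
\|\nabla\phi(t)\|_\infty\le C,\qquad\|\Psi_0'(\phi(t))\|_q\le C\sqrt q .
\]
Suppose that $\|\phi(t)\|_\infty\ge1-\sigma$ with $\sigma>0$ small. Then $|\phi(t)|\ge1-2\sigma$ on a set of measure at least $c\sigma^2$. By \eqref{growth}, $|\ln2\sigma|(c\sigma^2)^{1/q}\le C\sqrt q$. The choice $q=|\ln\sigma|$ gives $|\ln\sigma|\le C$. Since $\phi$ is continuous on $\overline\Omega\times[\tau,T]$, assertion (iv) follows. \qed

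\subsection{Proof of Corollary \ref{cor}}
By Theorem \ref{main}, $\phi\in L^\infty(0,T;W^{2,p})\cap H^1(0,T;V)$. Let $\cA(t)w=-P\dv(\nu(\phi(t))Dw)$. This operator is symmetric and bounded from $V^2_\sigma$ to $V^0_\sigma$. By duality and interpolation it is bounded from $V_\sigma^{j+1}$ to $V_\sigma^{j-1}$ for $|j|\le1$. For these $j$, the map $w\mapsto(\pt w+\cA w,w(0))$ is an isomorphism
\begin{equation}\label{iso}
H^1(0,T;V_\sigma^{j-1})\cap L^2(0,T;V_\sigma^{j+1})\to L^2(0,T;V_\sigma^{j-1})\times V^j_\sigma .
\end{equation}
Indeed, for $j=1$ one uses a Galerkin scheme and the inequality $(\cA w,Aw)\ge c\|Aw\|^2-C\|\nabla w\|^2$, see \cite{GMT} and \cite[Section 6.2]{GP}. The case $j=-1$ follows by transposition, and the others by interpolation.

Since $u\in L^2(0,T;L^\infty)$, the argument for $j=1$ still works after adding the term $P(u\cdot\nabla w)$. The remaining forces in \eqref{sys}$_1$ lie in $L^2(0,T;L^2)$. By uniqueness of weak solutions of the linear problem,
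\[
u\in C([0,T];V^1_\sigma)\cap L^2(0,T;V_\sigma^2)\cap H^1(0,T;V^0_\sigma).
\]
In particular $\|\pt F\|\le C\|\nabla u\|\|F\|_{1,p}\le C$.

Write the momentum equation as $\pt u+\cA u=P(\dv G-b(\phi)u)$, where now $G=\lambda(\phi)FF^T-\nabla\phi\otimes\nabla\phi-u\otimes u$. Differentiating in time, we find for $w=\pt u$ the identity
\[
\pt w+\cA w=P\dv\big(\pt G+\nu'(\phi)\pt\phi\,Du\big)-P\pt(b(\phi)u)\quad\text{in }L^2(0,T;V_\sigma^{-2}).
\]
The terms $\pt G$, $\nu'(\phi)\pt\phi\,Du$ and $\pt(b(\phi)u)$ lie in $L^2(0,T;L^q)$ for all $q<2$. Hence the right-hand side lies in $L^2(0,T;V_\sigma^{-3/2-\eps})$. Moreover,
\[
w(0)=P(\dv G(0)-b(\phi_0)u_0)-\cA(0)u_0\in V_\sigma^{-1/2-\eps}.
\]
We apply \eqref{iso} with $j=-1/2-\eps$ for existence and with $j=-1$ for uniqueness. This gives $w\in L^2(0,T;V_\sigma^{1/2-\eps})\cap C([0,T];V_\sigma^{-1/2-\eps})$.

Finally, $V_\sigma^{1/2-\eps}\hookrightarrow L^p$ and $\|u\cdot\nabla u\|_p\le C\|u\|_{1,2}\|u\|_{2,2}$. The stationary Stokes estimate $\|u\|_{2,p}\le C(\|\cA u\|_p+\|\nabla\phi\|_\infty\|\nabla u\|_p)$, see \cite[Theorem 4.1]{GP}, then gives $u\in L^2(0,T;W^{2,p})$. \qed

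\section{Proof of Theorem \ref{sharp}}\label{s6}

The idea is that $\Delta\int_0^tu\,d\tau$ is close both to $\dv F(t)$ and to a multiple of $u(t)-u_0$.

Choose $q\in(d,p)$ with $r<d/2-d/q$. In this section $\kappa$ denotes the exponent of Section \ref{s2} with $q$ in place of $p$. Fix
\[
0<\sigma<\min\{s,\ \kappa/2,\ d/q-d/p\}.
\]
We may assume that $0\in\Omega$. Take a nonzero solenoidal $U\in C_c^\infty(\R^d)$ and, for large $n$, put
\[
U_n(x)=U(nx),\qquad u_0^n=n^{d/q-\sigma}U_n .
\]
Then $u_0^n\to0$ in $H^r$ and $\|u^n_0\|_{\sigma,q}\le C$. Theorem \ref{main}, with exponents $(q,\sigma)$ and the regular datum $\phi_0=m$, gives solutions on a common interval with uniform bounds. We omit the index $n$ on these solutions.

By \eqref{U1} and $\|\nabla u\|_\infty\le C\|u\|_q^{(1-d/q)/2}\|u\|_{2,q}^{(1+d/q)/2}$,
\[
\int_0^t\big(\|\nabla u\|_\infty+\|u\cdot\nabla u\|_q\big)d\tau\le Ct^\kappa,\qquad\int_0^t\|u\|_\infty\,d\tau\le Ct^{1/2+\kappa}.
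\]
Hence $\|F(t)-I\|_\infty\le Ct^\kappa$. Since $\|\phi(t)-m\|_*\le Ct$ and $\nabla\phi$ is bounded, interpolation gives $\|\phi(t)-m\|_\infty\le Ct^{1/(d+2)}\le Ct^\kappa$. Integrating \eqref{sys}$_1$ and \eqref{sys}$_3$ in time, we therefore get
\begin{align*}
u_0^n&=u(t)-\frac{\nu(m)}2\dv\int_0^t\nabla u\,d\tau+\nabla\Pi+E_1,&&\|E_1\|_q\le Ct^\kappa,\\
\int_0^t\nabla u\,d\tau&=F(t)-I-E_2+E_3,&&\|E_2\|_{1,q}\le Ct^\kappa,\quad\|E_3\|_q\le Ct^{1/2+\kappa},
\end{align*}
where $E_2=\int_0^t\nabla u\,(F-I)\,d\tau$ and $E_3=\int_0^tu\cdot\nabla F\,d\tau$.

We test the first identity with $n^{d/q'}U_n$, which is bounded in $L^{q'}$, and insert the second. Since $U=\dv(x\otimes U)$,
\[
|(u(t),n^{d/q'}U_n)|\le Cn^{-1}\|\nabla u(t)\|_q\le Cn^{-1}t^{-1/2}.
\]
We arrive at
\[
n^{-\sigma}\|U\|_{L^2(\R^d)}^2\le C\big(n^{-1}t^{-1/2}+t^\kappa+nt^{1/2+\kappa}\big)+Cn^{d/p-d/q}\|F(t)\|_{1,p}.
\]
For $t=t_n:=n^{\kappa-2}$ the bracket is at most $3n^{-\kappa/2}=o(n^{-\sigma})$. Thus
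\[
\|F(t_n)\|_{1,p}\ge cn^{d/q-d/p-\sigma}\to\infty .
\]
A strong solution for the exponents $(p,s)$ is also one for $(q,\sigma)$, so the two solutions agree before $T_n^*$. This proves the claim when $T_n^*>t_n$. If $T_n^*\le t_n$, then $u$ is bounded in $W^{1,q}\hookrightarrow W^{s,p}$ near $T_n^*$. In that case the supremum in the statement is infinite by Theorem \ref{main}(iii). \qed

\section{Proof of Theorem \ref{global}}\label{s7}

The \L ojasiewicz--Simon inequality controls the lower-order norms, as in \cite{Abels,HW,GLW}. The highest norm of $F$ is controlled through a corrected velocity, a device which for constant coefficients goes back to \cite{LLZ}. We write $o(1)$ for quantities which tend to $0$ as $\eta\to0$, uniformly in the data and in time.

\subsection{Preliminaries}
Minimality and the convexity of $J$ give $\Delta\cR(\phi_*,d/2)\in\partial J(\phi_*)$. Hence $(0,\phi_*,I)$ is a stationary solution. By \eqref{ell}, $\|\phi_*\|_\infty<1$, and so $\phi_*$ is smooth.

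Let $Y(t)=Y_0\circ X_t^{-1}$ and $\zeta=Y-x$. Then
\[
F=(I+\nabla\zeta)^{-1},\qquad\det F=1,\qquad\zeta|_{\partial\Omega}=0,\qquad\pt\zeta+u\cdot\nabla\zeta=-u .
\]
When either of $\|\zeta\|_{2,p}$ and $\|F-I\|_{1,p}$ is small, the two are comparable. In that case
\begin{equation}\label{quad}
FF^T-I=-2D\zeta+Q,\qquad\dv\zeta=Q,\qquad|F|^2-d=Q,
\end{equation}
where $Q$ stands for various smooth functions of $\nabla\zeta$ which vanish to second order at $0$. On $\partial\Omega$ the matrix $\nabla\zeta$ has rank at most one. There we have $1=\det(I+\nabla\zeta)=1+\dv\zeta$, and so
\begin{equation}\label{divb}
\dv\zeta=0\quad\text{on }\partial\Omega .
\end{equation}
Next, $|F|^2\ge d$ because $\det F=1$. Also $\int_\Omega\operatorname{tr}F\,dx=\int_\Omega\dv(Y^{-1})\,dy=d|\Omega|$, so that $\int_\Omega(|F|^2-d)dx=\|F-I\|^2$. It follows that
\begin{equation}\label{coerc}
c\big(\|u\|^2+\|F-I\|^2\big)\le\EE-\GG(\phi)\le C\big(\|u\|^2+\|F-I\|^2\big).
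\end{equation}

Using \eqref{sys}$_5$ and changing the pressure, we write \eqref{sys}$_1$ as
\begin{gather}
\pt u-\dv(\nu(\phi)Du)+\nabla\pi=\dv\big(\lambda(\phi)(FF^T-I)\big)+f_0,\label{mom}\\
f_0=-u\cdot\nabla u-b(\phi)u+\big(\mu-\overline\mu-\tfrac12\lambda'(\phi)(|F|^2-d)\big)\nabla\phi .\notag
\end{gather}
We test \eqref{mom} with $u$, \eqref{sys}$_3$ with $\lambda(\phi)F$ and \eqref{sys}$_4$ with $\mu$. This is allowed for $t>0$ by Theorem \ref{main}(i) and \eqref{chain}. The sum of the three identities is
\begin{equation}\label{energy}
\ddt\EE+\int_\Omega\big(\nu(\phi)|Du|^2+b(\phi)|u|^2+|\nabla\mu|^2\big)dx=0 .
\end{equation}
Moreover, $\EE$ is continuous at $t=0$ and $\EE(0)=\GG(\phi_*)+o(1)$.

\subsection{The initial layer}
Let $T_0$ be given by Theorem \ref{main} for all data with mean $m$ at distance at most $1$ from $(0,\phi_*,I)$. By part (ii) of that theorem, $\|\phi-\phi_*\|_{V'}=o(1)$ on $[0,T_0]$. We also have $\GG(\phi)\le\EE\le\GG(\phi_*)+o(1)$. Weak lower semicontinuity then gives $\GG(\phi)=\GG(\phi_*)+o(1)$, and consequently
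\[
\sup_{[0,T_0]}\|\phi-\phi_*\|_V=o(1),\qquad\int_0^{T_0}\|\nabla\mu\|^2dt=o(1).
\]
By \eqref{lip}, the $L^p$ norm of the right-hand side of \eqref{mom} is at most
\[
\|u\cdot\nabla u\|_p+C\|u\|_p+Ct^{-1/3}\big(\|F-I\|_{1,p}+\|\nabla\mu\|\big).
\]
Since $\|\nabla\mu\|\le Kt^{-1/2}$, dominated convergence shows that $t^{a-1/3}\|\nabla\mu\|$ is $o(1)$ in $L^p(0,T_0)$. The transport estimate \eqref{tr} below, applied to $F-I$, gives $\|F-I\|_{1,p}\le\eta+C\|u\|_{\UU_{T_0}}$. Theorem \ref{stokes} and \eqref{U2} now yield $\|u\|_{\UU_{T_0}}\le CT_0^\kappa\|u\|_{\UU_{T_0}}+o(1)$. After reducing $T_0$, independently of $\eta$, we conclude that
\begin{equation}\label{layer}
\sup_{[0,T_0]}\big(\|u\|_{s,p}+\|\zeta\|_{2,p}+\|\phi-\phi_*\|_V\big)=o(1).
\end{equation}

\subsection{Lower-order estimates}
Let $\rho>0$ be small, and suppose that for some $T\in(T_0,T^*)$
\begin{equation}\label{boot}
\|u\|_{s,p}+\|\zeta\|_{2,p}+\|\phi-\phi_*\|_V\le\rho\quad\text{on }[0,T].
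\end{equation}
The constants below do not depend on $\rho,\eta,T$. Applying \eqref{bound} and \eqref{U1} with initial times in $[0,T-T_0]$, we get
\begin{equation}\label{unif}
\|u\|_{1,p}+\|\phi\|_{2,p}+\|\mu\|_V\le C\quad\text{on }[T_0,T].
\end{equation}
For small $\rho$, interpolation shows that $\phi$ is close to $\phi_*$ in $L^\infty$ on $[T_0,T]$. Hence \eqref{LS} applies there, and $\GG(\phi)\ge\GG(\phi_*)$.

Set $z_0=\zeta-B\dv\zeta\in V^1_\sigma$. Then $\|\nabla(z_0-\zeta)\|\le C\rho\|\nabla\zeta\|$ by \eqref{quad}, and $\|\pt z_0\|\le C\|\pt\zeta\|\le C\|u\|$. By \eqref{quad} and Korn's inequality,
\[
-\big(\lambda(\phi)(FF^T-I),\nabla z_0\big)\ge(c-C\rho)\|\nabla\zeta\|^2 .
\]
By \eqref{quad} and \eqref{unif}, $|(f_0,z_0)|\le C(\|\nabla u\|+\|\nabla\mu\|+\rho\|\nabla\zeta\|)\|\nabla\zeta\|$. Testing \eqref{mom} with $z_0$ therefore gives
\[
\ddt(u,z_0)\ge c\|\nabla\zeta\|^2-C\big(\|\nabla u\|^2+\|\nabla\mu\|^2\big).
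\]
For a small fixed $\gamma>0$ put
\[
H=\EE-\GG(\phi_*)-\gamma(u,z_0),\qquad\DD=\|\nabla u\|+\|\nabla\zeta\|+\|\nabla\mu\| .
\]
By \eqref{coerc}, $H$ is comparable to $\|u\|^2+\|\nabla\zeta\|^2+\GG(\phi)-\GG(\phi_*)$. By \eqref{energy}, $H'\le-c\DD^2$.

In \eqref{LS} we have $\chi=\mu-\frac12\lambda'(\phi)(|F|^2-d)$, so that $\|\chi-\overline\chi\|\le C\DD$. Since $2(1-\theta)\ge1$, we get $H^{1-\theta}\le C\DD$. Thus $(H^\theta)'\le-c\DD$ as long as $H>0$. Once $H$ vanishes, $\DD$ vanishes from then on. As $H(T_0)=o(1)$, it follows that
\begin{equation}\label{length}
\sup_{[T_0,T]}H+\int_{T_0}^T(\DD+\DD^2)\,dt=o(1).
\end{equation}
Since $\|\pt\phi\|_*\le C\DD$, also $\|\phi-\phi_*\|_*=o(1)$ on $[T_0,T]$. Put $e=\|u\|_\infty+\|u\|_{s,p}+\|\zeta\|_{1,p}$. Interpolating with \eqref{boot} and \eqref{unif}, we obtain
\begin{equation}\label{low}
\sup_{[T_0,T]}\big(e+\|\phi-\phi_*\|_{1,\infty}\big)+\|\nabla\mu\|_{L^p(T_0,T;L^2)}=o(1).
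\end{equation}

\subsection{The highest-order estimate}
Let $N=\|\zeta\|_{2,p}$, which is comparable to $\|D^2\zeta\|_p$. Define
\[
\omega=\frac{2\lambda(\phi_*)}{\nu(\phi_*)}\ge\omega_*>0,\qquad z=\omega\zeta-B\dv(\omega\zeta),\qquad w=u-z .
\]
By \eqref{divb}, $\dv(\omega\zeta)\in W_0^{1,p}$. Hence $z$ is solenoidal and lies in $W^{2,p}\cap W^{1,p}_0$. The properties of $B$ and \eqref{quad} give
\[
\|z-\omega\zeta\|_{2,p}\le C(N^2+e),\qquad\|\pt z\|_p+\|w\|_{s,p}\le Ce .
\]
By \eqref{mom}, $w$ solves $\pt w-\dv(\nu(\phi)Dw)+\nabla\pi=f_1$, where
\[
f_1=f_0-\pt z+\dv\big(\nu(\phi)Dz-2\lambda(\phi)D\zeta+\lambda(\phi)Q\big).
\]
The choice of $\omega$ ensures that $|\nu(\phi)\omega-2\lambda(\phi)|\le C|\phi-\phi_*|$. Therefore, by \eqref{unif},
\[
\|f_1\|_p\le C\big(N^2+N\|\phi-\phi_*\|_\infty+e+\|\nabla\mu\|\big).
\]
Since $\nabla\phi$ is bounded, Theorem \ref{stokes} applies on every interval $I\subset[T_0,T]$ whose length is at most a fixed number $T_1$. With \eqref{U1} it gives
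\begin{equation}\label{west}
\int_I\|w\|_{2,p}\,dt\le C\sup_I\big(N^2+N\|\phi-\phi_*\|_\infty+e\big)+C\|\nabla\mu\|_{L^p(I;L^2)} .
\end{equation}

In terms of $w$, the equation for $\zeta$ is damped:
\[
\pt\zeta+u\cdot\nabla\zeta+\omega\zeta=-w-(z-\omega\zeta).
\]
We differentiate it twice and estimate $D^2\zeta$ in $L^p$ along the flow. The commutator with $u\cdot\nabla$ is bounded by $C\|u\|_{2,p}N\le C(\|w\|_{2,p}+N^2)$, and the commutator with $\omega$ by $Ce$. Thus
\begin{equation}\label{damp}
\ddt\|D^2\zeta\|_p+\omega_*\|D^2\zeta\|_p\le C\big(\|w\|_{2,p}+N^2+e\big).
\end{equation}
We integrate \eqref{damp} with the factor $\exp(\omega_*t)$ and use \eqref{west} on consecutive intervals of length $T_1$. By \eqref{layer} and \eqref{low},
\[
N\le C\rho^2+o(1)\quad\text{on }[0,T].
\]
Choose first $\rho$ and then $\eta$ small. Then \eqref{boot} holds with $\rho/2$ in place of $\rho$. By continuity, \eqref{boot} holds on $[0,T^*)$, and Theorem \ref{main}(iii) gives $T^*=\infty$. Since $\rho$ can be taken arbitrarily small, the stability assertion follows.

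\subsection{Convergence}
By \eqref{length}, $\DD$ is integrable on $(T_0,\infty)$. Hence $\phi(t)$ has a limit $\phi_\infty$ in $V'$, and by \eqref{unif} also in $C^1(\overline\Omega)$. Since $H$ is nonincreasing and $H^{1-\theta}\le C\DD$, we have $H(t)\to0$. Consequently $e(t)\to0$ and $\GG(\phi_\infty)=\GG(\phi_*)$. Being close to $\phi_*$, the function $\phi_\infty$ is a local minimizer with $\|\phi_\infty\|_\infty<1$.

Let $N_\infty=\limsup_{t\to\infty}N(t)$. Since $\|\nabla\mu\|_{L^p(t,\infty;L^2)}\to0$, estimates \eqref{west} and \eqref{damp} give
\[
N_\infty\le C\big(N_\infty+\|\phi_\infty-\phi_*\|_\infty\big)N_\infty\le\tfrac12N_\infty
\]
for small $\rho$ and $\eta$. Thus $F(t)\to I$ in $W^{1,p}$. \qed

\section{Proofs of the results in Section \ref{three}}\label{s8}

\subsection{Proof of Lemma \ref{transport}}
By \eqref{U1}, $v\in L^1(0,T;C^1(\overline\Omega))$. Hence $X_t$ is a measure-preserving diffeomorphism of $\overline\Omega$. Along trajectories the equation is a linear ordinary differential equation, which gives uniqueness and the formula for $F$.

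For smooth data, the $L^p$ estimates of $F$ and $\nabla F$ give
\begin{equation}\label{tr}
\ddt\|F\|_{1,p}\le C\|v\|_{2,p}\|F\|_{1,p},
\end{equation}
because $\dv v=0$ and $W^{1,p}\hookrightarrow L^\infty$. A source term contributes its $W^{1,p}$ norm to the right-hand side. The general case follows by approximation. Differentiating the formula shows that $F$ is continuous in time with values in $W^{1,p}$. The bound on $\pt F$ is read from the equation. \qed

\subsection{Proof of Theorem \ref{stokes}}
It suffices to prove the a priori estimate. Existence then follows from \eqref{MR} by the method of continuity along $(1-\tau)\nu_*+\tau\tilde\nu$, $\tau\in[0,1]$.

Put $\varrho=\tilde\nu/2$, so that $\dv(\tilde\nu Du)=\varrho\Delta u+Du\nabla\tilde\nu$. By \eqref{U1} and \eqref{U2}, $\|Du\nabla\tilde\nu\|_{\LL_T}\le CLT^\kappa\|u\|_{\UU_T}$, and this term can be absorbed for small $T$. After subtracting $e^{-tA}u_0$, we are left with proving $\|u\|_{\UU_T}\le C\|f\|_{\LL_T}$ for solutions of
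\begin{equation}\label{red}
\pt u-\varrho\Delta u+\nabla\pi=f,\qquad u(0)=0,\qquad f=Pf .
\end{equation}
Throughout this proof $C$ is independent of $L$.

\textbf{First step: localization in space.} Suppose that $u$ vanishes outside a time interval on which $\|\nabla\varrho\|_\infty\le\Lambda$, where $\Lambda\ge1$. We claim that
\begin{equation}\label{fixed}
\|u\|_{\UU_T}\le C\big(\|f\|_{\LL_T}+\Lambda^2\|u\|_{\LL_T}\big),
\end{equation}
with $C$ independent of $\Lambda$.

Let $\eps\in(0,1)$ and $\ell=\eps/\Lambda$. Take a smooth partition of unity $\{\theta_j\}$ on $\overline\Omega$ such that $|D^k\theta_j|\le C\ell^{-k}$ for $k\le2$. We require $\theta_j$ to be supported in a ball $B_j$ of radius $\ell$ centered at $x_j\in\overline\Omega$, and the overlap of these balls to be bounded independently of $\ell$. With $\varrho_j(t)=\varrho(x_j,t)$ we have $|\varrho-\varrho_j|\le C\eps$ on $B_j\cap\Omega$.

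The function $u\cdot\nabla\theta_j$ lies in $W^{1,p}_0$ and has zero mean. Set $y_j=B(u\cdot\nabla\theta_j)$ and $w_j=\theta_ju-y_j$. Then $w_j\in\UU_T$, $w_j(0)=0$, and $\pt w_j+\varrho_j(t)Aw_j=PG_j$, where
\[
G_j=\theta_jf-\theta_j\nabla\pi+(\varrho-\varrho_j)\theta_j\Delta u-\varrho_j\big(2\nabla u\nabla\theta_j+u\Delta\theta_j\big)-\pt y_j+\varrho_j\Delta y_j .
\]
The change of time $\tau=\int_0^t\varrho_j$ is bi-Lipschitz and turns this into the Stokes system with viscosity one. Since $\tau$ is comparable to $t$, \eqref{MR} gives
\begin{equation}\label{wj}
\|w_j\|_{\UU_T}\le C\|PG_j\|_{\LL_T}.
\end{equation}
By the bounded overlap and the properties of $B$,
\begin{equation}\label{yj}
\Big(\sum_j\|y_j\|_{2,p}^p\Big)^{1/p}\le C\big(\ell^{-1}\|u\|_{1,p}+\ell^{-2}\|u\|_p\big).
\end{equation}
The same bound holds for the terms of $G_j$ in which derivatives fall on $\theta_j$. It remains to control $\theta_j\nabla\pi$ and $\pt y_j$.

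\textbf{Second step: the nonlocal terms.} Fix $t$ and put $h=f+\varrho\Delta u$, so that $\pt u=Ph$ and $\nabla\pi=(I-P)h$. Define
\[
[h]=\sup\big\{(h,z):\ z\in W^{1,p'},\ \|z\|_{p'}+\ell\|\nabla z\|_{p'}\le1\big\}.
\]
We show by duality that
\begin{equation}\label{key}
\Big(\sum_j\|P(\theta_j\nabla\pi)\|_p^p\Big)^{1/p}+\Big(\sum_j\|\pt y_j\|_p^p\Big)^{1/p}\le C[h].
\end{equation}

For the first sum, let $\xi_j\in L^{p'}_\sigma$ satisfy $\sum_j\|\xi_j\|_{p'}^{p'}\le1$, and put $z=\sum_j\theta_j\xi_j$. Then $\|z\|_{p'}\le C$. Moreover $(I-P)z=\nabla\Phi$, where $\Delta\Phi=\sum_j\xi_j\cdot\nabla\theta_j$ and $\partial_n\Phi=0$. By elliptic regularity, $\|\nabla\Phi\|_{p'}+\ell\|D^2\Phi\|_{p'}\le C$. Hence
\[
\sum_j(\theta_j\nabla\pi,\xi_j)=((I-P)h,z)=(h,\nabla\Phi)\le C[h].
\]

For the second sum, recall that $\|\pt y_j\|_p\le C\|\pt u\cdot\nabla\theta_j\|_{(W^{1,p'})'}$. Let $\varphi_j\in W^{1,p'}$ satisfy $\sum_j\|\varphi_j\|_{1,p'}^{p'}\le1$. Extend each $\varphi_j$ to $\R^d$ by a fixed extension operator, and let $c_j$ be its mean over $B_j$. By Poincar\'e's inequality on $B_j$, the field $z=\sum_j(\varphi_j-c_j)\nabla\theta_j$ satisfies $\|z\|_{p'}+\ell\|\nabla z\|_{p'}\le C$. So does $Pz$, because $P$ is bounded on $L^{p'}$ and on $W^{1,p'}$. Since $(\pt u,\nabla\theta_j)=0$,
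\[
\sum_j(\pt u\cdot\nabla\theta_j,\varphi_j)=(\pt u,z)=(h,Pz)\le C[h].
\]
This proves \eqref{key}.

Next we estimate $[h]$. For $z$ as in its definition, we integrate by parts and use $|\nabla\varrho|\le\ell^{-1}$:
\[
|(\varrho\Delta u,z)|\le C\ell^{-1}\|u\|_{1,p}+C\|\nabla u\|_{L^p(\partial\Omega)}\|z\|_{L^{p'}(\partial\Omega)} .
\]
By the trace inequality $\|g\|_{L^q(\partial\Omega)}\le C\|g\|_q^{1-1/q}\|g\|_{1,q}^{1/q}$, the last term is at most $C(\ell^{-1}\|u\|_{1,p})^{1/p'}\|u\|_{2,p}^{1/p}$. Young's inequality and $\|u\|_{1,p}^2\le C\|u\|_p\|u\|_{2,p}$ now give
\begin{equation}\label{hest}
[h]+\ell^{-1}\|u\|_{1,p}\le\|f\|_p+\eps\|u\|_{2,p}+C_\eps\ell^{-2}\|u\|_p .
\end{equation}
We have $u=\sum_j\theta_ju$ with bounded overlap, and $\theta_ju=w_j+y_j$. Summing the $p$-th powers of \eqref{wj} and using \eqref{yj}--\eqref{hest}, we find
\[
\|u\|_{\UU_T}\le C\|f\|_{\LL_T}+C\eps\|u\|_{\UU_T}+C_\eps\ell^{-2}\|u\|_{\LL_T}.
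\]
Fixing $\eps$ small proves \eqref{fixed}.

\textbf{Third step: localization in time.} Let $u$ be any solution of \eqref{red}. Take a nonnegative $\chi\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$. For $\gamma\in(0,1)$ set $\chi_k(t)=\chi(\gamma\ln t-k)$. Then $|\chi_k'|\le C\gamma/t$, and on the support of $\chi_k$ the time varies at most by the factor $e^{2/\gamma}$.

The function $\chi_ku$ solves \eqref{red} with right-hand side $\chi_kf+\chi_k'u$. We apply \eqref{fixed} to it with a constant $\Lambda=\Lambda_k$ such that $\Lambda_k\le C_\gamma(1+L)t^{-1/3}$ for all $t\le T$ in the support of $\chi_k$. At most two of the $\chi_k$ are nonzero at any time. Summation therefore gives
\[
\|u\|_{\UU_T}\le C\|f\|_{\LL_T}+\big(C\gamma+C_\gamma(1+L)^2T^{1/3}\big)\|t^{-1}u\|_{\LL_T}.
\]
Since $u(0)=0$, Hardy's inequality yields $\|t^{-1}u\|_{\LL_T}\le\frac2s\|\pt u\|_{\LL_T}$. Choosing first $\gamma$ and then $T_S(L)$ small, we absorb the last term. \qed

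\subsection{Proof of Theorem \ref{ch}}
\textbf{Existence.} Let $\hat\phi\in L^2(0,T;V)$ take values in $\ZZ_m$. Then $f=\Delta\cR(\hat\phi,g)-\dv(v\hat\phi)$ satisfies $\|f\|_*\le C(1+\|\nabla\hat\phi\|)$. Let $\phi$ solve $\pt\phi+\partial J(\phi)=f$ with $\phi(0)=\phi_0$.

Let $\hat\varphi$ be the difference of two inputs and $\varphi$ the difference of the outputs. The monotonicity of $\Psi_0'$ gives
\[
\frac12\ddt\|\varphi\|_*^2+\|\nabla\varphi\|^2\le C\|\hat\varphi\|\|\varphi\|+\|v\|_p\|\hat\varphi\|_{2p/(p-2)}\|\varphi\|_*\le\frac14\|\nabla\hat\varphi\|^2+\frac12\|\nabla\varphi\|^2+C\|\varphi\|_*^2 .
\]
Thus $\hat\phi\mapsto\phi$ is a contraction for the norm $(\int_0^Te^{-2Ct}\|\nabla\cdot\|^2dt)^{1/2}$. Its fixed point solves \eqref{CH}. By \eqref{chain},
\begin{equation}\label{energyCH}
\ddt J(\phi)+\frac12\|\pt\phi\|_*^2\le C(1+J(\phi)),
\end{equation}
where $C$ depends on $v$ and $g$ only through $\|v\|$ and $\|g\|_{1,p}$. This bounds $\phi$ in $L^\infty(0,T;V)\cap H^1(0,T;V')$. The continuity of $J(\phi(t))$ and the weak continuity of $\phi$ give $\phi\in C([0,T];V)$.

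From the equation, $\|\nabla\mu\|\le\|\pt\phi\|_*+\|v\|$. Testing the formula for $\mu$ with $\phi-m$ and using \eqref{MZ}, we get $|\overline\mu|\le C(1+\|\nabla\mu\|)$. Together with \eqref{ell} this yields
\begin{equation}\label{pointw}
\|\mu\|_V+\|\phi\|_{2,\bar p}\le C(1+\|\pt\phi\|_*).
\end{equation}

\textbf{The difference estimate.} For two solutions we have $\pt\varphi+\dv(v_1\varphi+\phi_2\delta v)=\Delta\delta\mu$. We test this equation with $\mathcal N\varphi$. Observe that $(\delta\mu,\varphi)=(\delta\mu,\delta\phi)-|\Omega|\,\delta m\,\overline{\delta\mu}$, and that by monotonicity
\[
(\delta\mu,\delta\phi)\ge\|\nabla\varphi\|^2-C\|\delta\phi\|^2-C\|\delta g\|^2 .
\]
Treating the drift as above, we obtain
\[
\ddt\|\varphi\|_*^2+\|\nabla\varphi\|^2\le C\|\varphi\|_*^2+2\|\delta v\|\|\varphi\|_*+C\|\delta g\|^2+C|\delta m|\big(1+|\overline{\mu_1}|+|\overline{\mu_2}|\big).
\]
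Gronwall's lemma gives \eqref{chdiff}, and in particular uniqueness.

\textbf{Smoothing.} We apply \eqref{chdiff} to $\phi(\cdot+h)$ and $\phi$, with $h>0$. Here $\delta m=0$, and the terms containing $\delta v$ and $\delta g$ are at most $Ch^2$. Writing $\phi^h=(\phi(\cdot+h)-\phi)/h$, we get for $\tau\le t\le T-h$
\begin{equation}\label{quot}
\|\phi^h(t)\|_*^2+\int_t^{T-h}\|\nabla\phi^h\|^2\le C\big(1+\|\phi^h(\tau)\|_*^2\big).
\end{equation}
We average over $\tau\in(0,t)$. Since $\int_0^{T-h}\|\phi^h\|_*^2\le\int_0^T\|\pt\phi\|_*^2\le C$, the left-hand side is at most $C/t$. Letting $h\to0$ and using \eqref{pointw}, we obtain \eqref{smooth}.

If $\phi_0$ is regular, the monotonicity of $\partial J$ gives $\|\phi(h)-\phi_0\|_*\le\int_0^h\|f-\partial J(\phi_0)\|_*\,dt\le Ch$. We can then take $\tau=0$ in \eqref{quot}, which gives the bound without the factor $1/t$. \qed

\end{document}
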